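\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\def\sH{{\mathfrak H}} \def\sN{{\mathfrak N}}
\def\dC{{\mathbb C}} \def\dR{{\mathbb R}}
\def\cF{{\mathcal F}} \def\cG{{\mathcal G}} \def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}} \def\cP{{\mathcal P}}
\def\wt#1{{\widetilde #1}} \def\wh#1{{\widehat #1}}
\def\IM{\operatorname{Im}} \def\tr{\operatorname{tr}}
\def\ran{\operatorname{ran}} \def\dom{\operatorname{dom}}
\def\mul{\operatorname{mul}}
\def\cmr{{\dC\setminus\dR}} \def\uphar{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Nevanlinna families and trace normed canonical systems}
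\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of de Branges, every scalar Nevanlinna function is the Weyl
function of a trace normed canonical system. The existence part of this
theorem is extended to arbitrary Nevanlinna families in a separable Hilbert
space. Each of them is the Weyl family of a limit point canonical system on
the half-line whose Hamiltonian takes values in the trace class. No
boundedness, compactness, or regularity is required of the family.
Consequently every simple symmetric operator, whatever its defect numbers, is
the minimal operator of such a system, and every generalized resolvent in the
Kre\u{\i}n--Naimark formula is obtained by attaching such a system at the
boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a closed symmetric operator with equal defect numbers in a
separable Hilbert space, and let $\{\cH,\Gamma_0,\Gamma_1\}$ be a boundary
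triplet for $A^*$ with $A_0=\ker\Gamma_0$, $\gamma$-field $\gamma(\cdot)$, and
Weyl function $M(\cdot)$. The generalized resolvents of $A$ are given by the
Kre\u{\i}n--Naimark formula
\begin{equation}\label{KN}
 \mathbf R_\lambda=(A_0-\lambda)^{-1}
 -\gamma(\lambda)(M(\lambda)+\tau(\lambda))^{-1}\gamma(\bar\lambda)^*,
 \quad \lambda\in\cmr,
\end{equation}
in which $\tau(\cdot)$ runs through the Nevanlinna families in $\cH$. Derkach,
Hassi, Malamud, and de Snoo proved in \cite{Trans} that each such family is
the Weyl family of a boundary relation for some second symmetric operator. In
\cite{DHMS} they showed that the exit space extension behind \eqref{KN} is the
coupling of the two operators.

The second operator in this construction is an abstract model. When
$\dim\cH=1$ it is known to be a differential operator: by de Branges' theorem
\cite{dB} (see also \cite{Win,Rom}), every scalar Nevanlinna function is the
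Weyl function of exactly one real trace normed $2\times2$ canonical system.
The subject of the present paper is the existence of such a differential
realization in general.

\begin{definition}
A \emph{trace normed Hamiltonian} in a separable Hilbert space $\cG$ is a
measurable function $H$ on an interval $[0,L]$ or on $[0,\infty)$, whose values
are trace class operators in $\cG$ with $H(t)\ge0$ and $\tr H(t)=1$.
\end{definition}

For $\cG=\cH^2$ the associated canonical system is
\begin{equation}\label{CS}
 Jy'(t)=\lambda H(t)y(t),\qquad J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix}.
\end{equation}
On the half-line it is in the \emph{limit point case} if the boundary form of
its maximal relation vanishes at infinity; see Section~\ref{secBR}. The main
result is the following.

\begin{theorem}\label{main}
Let $\cH\ne\{0\}$ be a separable Hilbert space. A family $\tau(\lambda)$,
$\lambda\in\cmr$, of linear relations in $\cH$ is a Nevanlinna family if and
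only if there is a trace normed Hamiltonian $H$ in $\cH^2$ on $[0,\infty)$,
in the limit point case, such that
\begin{equation}\label{tauH}
 \tau(\lambda)=\Big\{\,y(0):\ y \text{ solves \eqref{CS}},\
 \int_0^\infty(Hy,y)\,dt<\infty\,\Big\},\quad\lambda\in\cmr.
\end{equation}
\end{theorem}

The family may be unbounded or multivalued, and $\IM\tau(i)$ need not be
compact. Nevertheless the transfer matrix of every finite piece of the system
differs from the identity by a trace class operator. Two consequences are:
\begin{itemize}
\item every simple symmetric operator, with arbitrary and possibly unequal
defect numbers, is the minimal operator of a system \eqref{CS};
\item every generalized resolvent \eqref{KN} is produced by joining a system
\eqref{CS} to $A^*$ through the condition
$y(0)=\{\Gamma_0\wh f,-\Gamma_1\wh f\}$.
\end{itemize}
Theorem~\ref{main} is an existence theorem only. Uniqueness fails
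(Example~\ref{ex}), and it is not claimed that $H$ can be chosen real when
$\tau$ is real.

The closest earlier results are the following. Potapov \cite{Pot} represented
entire $J$-inner matrix functions as monodromy matrices of canonical systems.
Liv\v{s}ic and Brodski\u{\i} did the same for characteristic functions of
Volterra operators with trace class imaginary part; see \cite{Br,GK}. In these
results an entire function is given from the start, whereas here its existence
is the main issue. Inverse problems for matrix Weyl functions are solved under
regularity or structural assumptions by Arov and Dym \cite{AD}, by
L.A.~Sakhnovich \cite{Sak}, and by A.L.~Sakhnovich \cite{ASak}. Spaces of
vector-valued entire functions go back to de Branges \cite{dB2}; see \cite{MS}
for recent work. The direct problem for matrix systems is treated by means of
boundary relations in \cite{BHSW}. No earlier theorem covering arbitrary
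operator-valued Nevanlinna functions is known to the author.

The classical method, due to Potapov and de Branges, is to approximate by
discrete systems and use compactness. It is also the starting point here, but
it meets two obstacles. First, already for matrices, a system of infinite
length need not be in the limit point case, because the whole length may be
spent on a few channels. Second, in infinite dimensions part of the trace of
the approximating Hamiltonians can escape to infinity in $\cH^2$, and then the
transfer matrices need not converge to that of the limit.

Both obstacles are removed by working in one channel at a time and keeping
track of the sign of a single trace. The escaping part is retained in an
ultrapower and is shown to contribute to that trace with the opposite sign, so
that something is left after it has been discarded. The separate treatment of
the two half-planes is in the spirit of \cite{AD}. De Branges' theorem itself
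is not used.

The paper is organized as follows. Section~\ref{secPre} collects the facts
needed on boundary relations, Schur functions, and operator nodes. In
Section~\ref{secOne} three estimates are proved for nodes with one positive
channel. Section~\ref{secDiv} contains the central step: from every Schur
function one can split off an arbitrarily long canonical system in a
prescribed channel. In Section~\ref{secInv} these pieces are assembled, which
solves the inverse problem for all operator Schur functions, including
rectangular ones. Theorem~\ref{main} and its applications to symmetric
operators and generalized resolvents are proved in Section~\ref{secBR}.

\section{Preliminaries}\label{secPre}

\subsection{Boundary relations and Nevanlinna families}\label{ssBR}

A family $\tau(\lambda)$, $\lambda\in\cmr$, of linear relations in $\cH$ is a
\emph{Nevanlinna family} if $\tau(\bar\lambda)=\tau(\lambda)^*$ and, for
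$\lambda\in\dC_+$, the relation $\tau(\lambda)$ is maximal dissipative with
$(\tau(\lambda)+i)^{-1}$ holomorphic.

The \emph{main transform} of a linear relation $\Gamma:\sH^2\to\cH^2$ is the
relation
\[
 \cJ(\Gamma)=\big\{\{f\oplus h,\,f'\oplus(-h')\}:\
 \{\{f,f'\},\{h,h'\}\}\in\Gamma\big\}
\]
in $\sH\oplus\cH$. It is symmetric precisely when Green's identity
\begin{equation}\label{Green}
 (f',g)-(f,g')=(h',k)-(h,k')
\end{equation}
holds for all $\{\{f,f'\},\{h,h'\}\}$ and $\{\{g,g'\},\{k,k'\}\}$ in $\Gamma$.
If $\cJ(\Gamma)$ is selfadjoint, then $\Gamma$ is a \emph{boundary relation}
for $S^*$, where $S=\ker\Gamma$. Its \emph{Weyl family} consists of the
boundary values $\{h,h'\}$ of the elements $\{f,\lambda f\}\in\dom\Gamma$. The
boundary relation is \emph{minimal} if these vectors $f$, for
$\lambda\in\cmr$, span a dense subspace of $\sH$; this happens if and only if
$S$ is simple. Every Weyl family is a Nevanlinna family, and two minimal
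boundary relations with the same Weyl family are unitarily equivalent; see
\cite{Trans} and \cite[Section~3]{DHMS}.

\subsection{Schur functions and canonical systems}\label{ssSchur}

Let $\cG=\cG_+\oplus\cG_-$ be a Hilbert space, let $j=I\oplus(-I)$, and put
$[u,v]=(ju,v)$. The components of $u\in\cG$ are denoted by $u_\pm$. A
\emph{Schur function} is a holomorphic function $s$ on $\dC_+$ whose values are
contractions from $\cG_+$ to $\cG_-$. It is identified with the family of
subspaces
\[
 \tau(\lambda)=\{h+s(\lambda)h:\,h\in\cG_+\},\qquad
 \tau(\bar\lambda)=\{s(\lambda)^*v+v:\,v\in\cG_-\},\qquad\lambda\in\dC_+.
\]
Thus $\tau(\lambda)$ is nonnegative, $\tau(\bar\lambda)$ is nonpositive, and
each is the $[\cdot,\cdot]$-orthogonal complement of the other. For
$\lambda,\mu\in\dC_+$ the positivity of the Pick kernel of $s$ gives
\begin{equation}\label{Pick}
 4\IM\lambda\,\IM\mu\,|[u,p]|^2\le|\lambda-\bar\mu|^2\,[u,u]\,[p,p],
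 \quad u\in\tau(\lambda),\ p\in\tau(\mu).
\end{equation}
If $\cG=\cH^2$ and $j=iJ$, then $[u,u]=2\IM(h',h)$ for $u=\{h,h'\}$. By the
Cayley transform, the families just described are then exactly the Nevanlinna
families in $\cH$.

For a trace normed Hamiltonian $H$ in $\cG$ consider the system
\begin{equation}\label{sys}
 y'(t)=i\lambda jH(t)y(t),
\end{equation}
which is \eqref{CS} when $j=iJ$. Let $Y(t,\lambda)$ be its fundamental solution
with $Y(0,\lambda)=I$. Then $Y(t,\lambda)-I$ is of trace class, and
\begin{equation}\label{Liou}
 \|Y(t,\lambda)\|\le e^{t|\lambda|},\qquad
 \det Y(t,\lambda)=\exp\Big(i\lambda\int_0^t\tr(jH)\Big).
\end{equation}
Write $\|y\|_H^2=\int(Hy,y)\,dt$, the integral being taken over the interval
under consideration. The space $L^2_H$ consists of the square integrable
$\cG$-valued functions $\varphi$ with $\varphi(t)\in\overline{\ran}\,H(t)$
almost everywhere.

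The following form of the Phragm\'en--Lindel\"of principle will be used in
several half-planes; see \cite[Theorem~6.5.4]{Boas}. Let $F$ be holomorphic and
of exponential type in $\IM\lambda\ge0$, let $\log^+|F(x)|/(1+x^2)$ be
integrable on $\dR$, and let $\limsup_{r\to\infty}r^{-1}\log|F(ir)|\le\alpha$.
Then
\begin{equation}\label{PL}
 \log|F(\lambda)|\le\alpha\IM\lambda
 +\frac{\IM\lambda}{\pi}\int_\dR\frac{\log|F(x)|}{|x-\lambda|^2}\,dx,
 \quad\lambda\in\dC_+.
\end{equation}

\subsection{Operator nodes}

A \emph{node} $\sN=(X,T,K)$ over $\cG$ consists of a Hilbert space $X$, a
bounded operator $T$ in $X$, and a Hilbert--Schmidt operator $K:\cG\to X$ such
that $T-T^*=iKjK^*$. Its \emph{transfer function} is
\[
 Y(\lambda)=I+i\lambda jK^*(I-\lambda T)^{-1}K .
\]
Multiplying out gives
\begin{equation}\label{energy}
 [u,v]-[Y(\lambda)u,Y(\mu)v]
 =-i(\lambda-\bar\mu)\big((I-\lambda T)^{-1}Ku,\,(I-\mu T)^{-1}Kv\big).
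\end{equation}
Since $Y(\lambda)-I$ is compact, it follows that $Y(\lambda)$ is invertible
whenever $Y(\bar\lambda)$ is also defined, and that
\begin{equation}\label{inv}
 Y(\lambda)^{-1}=jY(\bar\lambda)^*j=I-i\lambda jK^*(I-\lambda T^*)^{-1}K .
\end{equation}

Suppose that $T$ is block lower triangular with respect to
$X=X_1\oplus\dots\oplus X_m$. The diagonal blocks $T_k$ and the components
$K_k$ of $K$ form nodes $\sN_k$, and the blocks below the diagonal are
$iK_kjK_q^*$, $q<k$. Conversely, these formulas combine given nodes $\sN_k$
into a node, their \emph{product}. The components of $x=(I-\lambda T)^{-1}Ku$
are
\begin{equation}\label{rec}
 x_k=(I-\lambda T_k)^{-1}K_ku_{k-1},\quad\text{where }u_0=u,\
 u_k=Y_k(\lambda)u_{k-1},
\end{equation}
and $Y=Y_m\cdots Y_1$.

A \emph{Volterra node} is a node in which $T$ is quasinilpotent. Then $T$ is
compact, because the essential spectrum of its real part is contained in
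$\{0\}$. Hence a Volterra node is trivial outside separable subspaces of $X$
and $\cG$, and separability of these spaces need not be assumed.

A Hamiltonian on $[0,L]$ defines a Volterra node by
\[
 X=L^2_H,\qquad Ku=H^{1/2}u,\qquad
 (T\varphi)(t)=iH(t)^{1/2}j\int_0^tH^{1/2}\varphi .
\]
Here $K^*K=\int_0^LH$ and $Y(\lambda)=Y(L,\lambda)$, and
$(I-\lambda T)^{-1}Ku=H^{1/2}y$ for the solution $y$ of \eqref{sys} with
$y(0)=u$. The converse is the theorem of Liv\v{s}ic and Brodski\u{\i}
\cite{Br,GK}. A proof of the version needed here is included.

\begin{proposition}\label{LB}
For every Volterra node there is a trace normed Hamiltonian on $[0,L]$,
$L=\tr K^*K$, such that $\int_0^LH=K^*K$ and $Y(L,\lambda)=Y(\lambda)$.
\end{proposition}

\begin{proof}
By Ringrose's theorem \cite[Chapter~3]{Dav} there is a complete nest $\cP$ of
orthogonal projections with $T^*$-invariant ranges, with the following two
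properties. Its atoms are one-dimensional and $T$ compresses to zero on them.
For each $\varepsilon>0$ it has a finite partition whose diagonal blocks
satisfy $\|T_k\|<\varepsilon$.

The numbers $t(P)=\tr K^*PK$, $P\in\cP$, form a closed subset of $[0,L]$ whose
gaps come from atoms. Put $F(t(P))=K^*PK$ and extend $F$ linearly across the
gaps. Then $F$ is nondecreasing and $\tr F(t)=t$. Since the trace class has the
Radon--Nikod\'ym property, $F(t)=\int_0^tH$ with a trace normed Hamiltonian
$H$.

Fix $\lambda$ and a small $\varepsilon$. Refine the partition so that each of
its pieces is an atom or satisfies $d_k:=\tr K_k^*K_k<\varepsilon$. Let $U_k$
be the propagator of \eqref{sys} over the corresponding interval, which has
length $d_k$. For an atom $K_kjK_k^*=0$, so that
$U_k=I+i\lambda jK_k^*K_k=Y_k(\lambda)$. For the other pieces both $U_k$ and
$Y_k(\lambda)$ equal $I+i\lambda jK_k^*K_k+O(\varepsilon d_k)$. All factors
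have norm $1+O(d_k)$, and $\sum d_k=L$. Hence
$Y(L,\lambda)-Y(\lambda)=O(\varepsilon)$.
\end{proof}

\subsection{Divisors of Schur functions}

\begin{definition}
A Volterra node, or a Hamiltonian on a finite interval, \emph{divides} the
Schur function $s$ if $Y(\lambda)\tau(\lambda)$ is nonnegative for all
$\lambda\in\dC_+$. By \eqref{energy} this means that
\begin{equation}\label{div}
 2\IM\lambda\,\|(I-\lambda T)^{-1}Ku\|^2\le[u,u],\quad
 u\in\tau(\lambda),\ \lambda\in\dC_+.
\end{equation}
\end{definition}

\begin{lemma}\label{rem}
If a Volterra node divides $s$, then $\tau_1(\lambda)=Y(\lambda)\tau(\lambda)$,
$\lambda\in\cmr$, is the family of a Schur function $s_1$, called the
\emph{remainder}. Moreover,
\begin{equation}\label{divlow}
 2|\IM\lambda|\,\|(I-\lambda T)^{-1}Ku\|^2\le-[u,u]\le\|u_-\|^2,\quad
 u\in\tau(\lambda),\ \lambda\in\dC_-.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda\in\dC_+$. The operator $Y_{++}+Y_{+-}s$ in $\cG_+$ is a compact
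perturbation of the identity. It is injective, because $Y(\lambda)$ is
injective and a nonnegative vector with zero component in $\cG_+$ vanishes.
Hence it is invertible, and $Y(\lambda)\tau(\lambda)$ is the graph of the
holomorphic contraction
\[
 s_1=(Y_{-+}+Y_{--}s)(Y_{++}+Y_{+-}s)^{-1}.
\]
By \eqref{inv}, $Y(\bar\lambda)\tau(\bar\lambda)$ is the
$[\cdot,\cdot]$-orthogonal complement of this graph. It is therefore
nonpositive, and \eqref{divlow} follows from \eqref{energy}.
\end{proof}

If one Hamiltonian divides $s$ and a second one divides the remainder, then
their concatenation divides $s$.

\begin{remark}\label{sym}
Replacing $j$ by $-j$ and $\lambda$ by $-\lambda$ leaves \eqref{sys} unchanged.
It interchanges $\cG_+$ and $\cG_-$ and replaces $s(\lambda)$ by
$s(-\bar\lambda)^*$. By Lemma~\ref{rem} the two Schur functions are divided by
the same Hamiltonians. Hence the two half-planes play symmetric roles.
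\end{remark}

\section{Nodes with one positive channel}\label{secOne}

Throughout this section $e\in\cG_+$ is a unit vector.

\begin{definition}
An \emph{$e$-node} is a Volterra node in which $K$ vanishes on
$\cG_+\ominus\dC e$. Its \emph{balance} is the number
\[
 \delta=\tr(jK^*K)=\|Ke\|^2-\|K\uphar\cG_-\|_2^2,
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. An \emph{$e$-segment} is a
trace normed Hamiltonian on a finite interval whose node is an $e$-node with
$\delta\ge0$.
\end{definition}

For an $e$-node, $Y(\lambda)$ acts as the identity on $\cG_+\ominus\dC e$ and
leaves $\cG'=\dC e\oplus\cG_-$ invariant. Put $k=Ke$ and
\begin{equation}\label{Delta}
 \Delta(\lambda)=(Y(\lambda)^{-1}e,e)
 =1-i\lambda\big((I-\lambda T^*)^{-1}k,k\big),\qquad
 a(\lambda)=Y(\bar\lambda)e\in\cG'.
\end{equation}
By \eqref{inv} one has $(e,a(\lambda))=\Delta(\lambda)$.

\begin{lemma}\label{growth}
For an $e$-node and $\lambda\in\dC_+$ the following hold:
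\begin{enumerate}
\def\labelenumi{\rm(\roman{enumi})}
\item $|\Delta(\lambda)|^2\ge1+2\IM\lambda\,\|(I-\lambda T^*)^{-1}k\|^2$;
\item $[a(\lambda),a(\lambda)]=1+2\IM\lambda\,\|(I-\bar\lambda T)^{-1}k\|^2$;
\item $\|Y(\lambda)\|\le3\,|\Delta(\lambda)|\exp(-\delta\IM\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (ii) is a case of \eqref{energy}. By \eqref{inv},
$W=Y(\lambda)^{-1}$ is the value at $-\lambda$ of the transfer function of the
node $(X,-T^*,K)$. Therefore
\[
 [Wu,Wu]=[u,u]+2\IM\lambda\,\|(I-\lambda T^*)^{-1}Ku\|^2 .
\]
Taking $u=e$ gives (i). For $u\in\cG'$ the same identity gives
\begin{equation}\label{Wu}
 \|Wu\|^2=2|(Wu,e)|^2-[Wu,Wu]\le2|(Wu,e)|^2+\|u\|^2 .
\end{equation}
Now $W^*e=ja(\lambda)$, and $\|a(\lambda)\|^2\le2|\Delta(\lambda)|^2$ by (ii).
Hence $\|W\|\le3|\Delta(\lambda)|$.

By \eqref{Wu}, $W$ is a contraction on a subspace of codimension one. So
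$W^*W$, which differs from $I$ by a trace class operator, has at most one
eigenvalue greater than $1$. The determinant of $W^*W$ is the product of its
eigenvalues, and consequently
\[
 |\det W|\le\max(1,\|W\|)\,\|W^{-1}\|^{-1}.
\]
Finally, $|\det W|=\exp(\delta\IM\lambda)$ by Proposition~\ref{LB} and
\eqref{Liou}. This proves (iii).
\end{proof}

By (i) the function $\log|\Delta|$ is nonnegative and harmonic in $\dC_+$.
Hence the following limit exists and satisfies
\begin{equation}\label{alpha}
 \alpha:=\lim_{r\to\infty}\frac{\log|\Delta(ir)|}{r}\ge0,\qquad
 \log|\Delta(\lambda)|\ge\alpha\IM\lambda,\quad\lambda\in\dC_+.
\end{equation}

The next lemma shows that a long $e$-segment is close to the limit point case
in the channel $e$. The sign condition on the balance is what makes this work.

\begin{lemma}\label{long}
For each $\mu\in\dC_+$ there is a number $c>0$, depending only on $\mu$, with
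the following property. For every $e$-segment of length $L$, the solution $y$
of \eqref{sys} with $\lambda=\bar\mu$ and $y(0)=e$ satisfies
\[
 1+2\IM\mu\,\|y\|_H^2\ge(L/2)^c .
\]
\end{lemma}

\begin{proof}
Put $Q(\lambda)=[a(\lambda),a(\lambda)]$. By Lemma~\ref{growth}(ii) the
left-hand side is $Q(\mu)$. Let $b=Q(\mu)^{-1/2}a(\mu)$, so that $[b,b]=1$, and
consider the entire function $D(\lambda)=[b,a(\lambda)]$. The form
$[\cdot,\cdot]$ has one positive square on $\cG'$. The reverse
Cauchy--Schwarz inequality therefore gives
\[
 |D(\lambda)|^2\ge Q(\lambda)\ge1,\quad\lambda\in\dC_+,\qquad
 |D(\mu)|^2=Q(\mu).
\]
Thus $\phi=\log|D|$ is nonnegative and harmonic in $\dC_+$. In particular
$\phi(ir)/r$ is nonincreasing. Since
$|D(\lambda)|\ge(\|b_+\|-\|b_-\|)|\Delta(\lambda)|$ and $\|b_+\|>\|b_-\|$, one
obtains
\begin{equation}\label{phi}
 \alpha\le\phi(i),\qquad
 \frac1\pi\int_\dR\frac{\phi(x+i)}{1+x^2}\,dx\le\phi(2i)\le2\phi(i).
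\end{equation}

Note that $\|k\|^2=(L+\delta)/2\ge L/2$. Assume $L>0$ and define
\[
 F(\lambda)=\|k\|^{-1}\big(k,(I-\bar\lambda T)^{-1}k\big).
\]
This is an entire function of exponential type with $F(0)=\|k\|$. On the line
$\IM\lambda=1$ one has $|F|\le Q^{1/2}\le|D|$. For $r>0$, \eqref{energy} and
Lemma~\ref{growth}(iii), together with $\delta\ge0$, give
\[
 2r|F(-ir)|^2\le2r\|(I-irT)^{-1}k\|^2\le1+\|Y(ir)\|^2\le10|\Delta(ir)|^2 .
\]
Hence $\limsup r^{-1}\log|F(-ir)|\le\alpha$. Apply \eqref{PL} in the half-plane
$\IM\lambda\le1$ at the point $0$. In view of \eqref{phi} the result is
$\log\|k\|\le3\phi(i)$. By Harnack's inequality $\phi(i)\le C\phi(\mu)$, where
$C$ depends only on $\mu$. Therefore $L/2\le\|k\|^2\le Q(\mu)^{3C}$.
\end{proof}

The following lemma will be applied to the part of a limit node that has
escaped to infinity.

\begin{lemma}\label{sign}
Let $(X,T,K)$ be an $e$-node with $X\ne\{0\}$. Let $\cF\subset\cG_-$ be a
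subspace such that the vectors $T^nKv$, $n\ge0$, $v\in\cF$, span a dense
subspace of $X$, and such that
\begin{equation}\label{far}
 \|(I-\lambda T)^{-1}Kv\|\le|\IM\lambda|^{-1/2}\|v\|,\quad
 v\in\cF,\ \lambda\in\dC_-.
\end{equation}
Then $\delta<0$.
\end{lemma}

\begin{proof}
First it is shown that $\alpha=0$. Let $\mathcal D$ be the set of all $g\in X$
for which $(I-\lambda T)^{-1}g$ is bounded in $\IM\lambda\le-1$. This linear
manifold contains $K\cF$. It is invariant under $T$, since
$(I-\lambda T)^{-1}T=\lambda^{-1}((I-\lambda T)^{-1}-I)$. Hence it is dense.
Put
\[
 x(\lambda)=\Delta(\lambda)^{-1}(I-\lambda T^*)^{-1}k .
\]
For $g\in\mathcal D$ the function
\[
 \exp(-i\alpha\lambda)\,(x(\lambda),g)
 =\exp(-i\alpha\lambda)\,\Delta(\lambda)^{-1}\big(k,(I-\bar\lambda T)^{-1}g\big)
\]
is bounded in $\IM\lambda\ge1$, by \eqref{alpha}. On the boundary line its
modulus is at most $\exp(\alpha)\|g\|$, by Lemma~\ref{growth}(i). The same
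bound then holds in the whole half-plane. Since $\mathcal D$ is dense,
$\|x(ir)\|\le\exp(\alpha-\alpha r)$ for $r\ge1$. Now \eqref{Delta} gives
\[
 |1-\Delta(ir)^{-1}|\le r\,\|k\|\exp(\alpha-\alpha r).
\]
If $\alpha>0$, then $\Delta(ir)\to1$, which contradicts \eqref{alpha}. Thus
$\alpha=0$.

Now suppose that $\delta\ge0$. Then $\|Y(ir)\|\le\exp(o(r))$ by
Lemma~\ref{growth}(iii). For $v\in\cF$ put
$\psi(\lambda)=((I-\lambda T)^{-1}Kv,Kv)$, so that
\[
 (Y(\lambda)v,v)=\|v\|^2-i\lambda\psi(\lambda).
\]
By Proposition~\ref{LB} and \eqref{Liou} the entire function $\psi$ is of
exponential type, and $|\psi(ir)|\le\exp(o(r))$. By \eqref{far} it is bounded
in $\IM\lambda\le-1$. By \eqref{PL} it is also bounded in $\IM\lambda\ge-1$.
So $\psi$ is constant, and \eqref{far} shows that the constant is zero. Hence
$\|Kv\|^2=\psi(0)=0$ for all $v\in\cF$. This gives $X=\{0\}$, a contradiction.
\end{proof}

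\section{Existence of divisors}\label{secDiv}

In this section $\cG$ is separable, $s$ is a Schur function, and $e\in\cG_+$ is
a unit vector.

\subsection{One step of the Schur algorithm}

For $p\in\cG$ and $\ell>0$ let $\sN(p,\ell)$ be the node with
\[
 X=\dC,\qquad Ku=\sqrt\ell\,[u,p],\qquad T=\theta:=i\ell\,[p,p]/2 .
\]
Its transfer function is a Blaschke--Potapov factor. The next lemma is the
usual tangential Schur step at the point $in$.

\begin{lemma}\label{step}
Let $n\ge2$ and $p=e+s(in)e$. Put $\ell=2/(n[p,p])$ if $[p,p]>0$, and $\ell=1$
if $[p,p]=0$. Then $\ell\ge2/n$, $\theta\in\{0,i/n\}$, and $\sN(p,\ell)$
satisfies \eqref{div}. Moreover, there is a Schur function whose graph is
$Y(\lambda)\tau(\lambda)$ for all $\lambda\in\dC_+\setminus\{in\}$.
\end{lemma}

\begin{proof}
One has $0\le[p,p]\le1$. If $[p,p]=0$, then \eqref{Pick} gives $Ku=0$ for
$u\in\tau(\lambda)$, and \eqref{div} is trivial. Otherwise $\theta=i/n$ and
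$|1-\lambda\theta|=|\lambda+in|/n$, so that \eqref{div} is \eqref{Pick} with
$\mu=in$. For $\lambda\in\dC_+\setminus\{in\}$ the operator $Y(\lambda)$ is
invertible, and the proof of Lemma~\ref{rem} yields a holomorphic contractive
function. Its singularity at $in$ is removable.
\end{proof}

\subsection{The limit node}

\begin{theorem}\label{local}
There is an $e$-segment of positive length which divides $s$.
\end{theorem}

\begin{proof}
\emph{Step 1. Finite-dimensional nodes.}
Fix $n\ge2$. Apply Lemma~\ref{step} to $s$, then to the resulting Schur
function, and so on, always with the same $e$ and $n$. This produces nodes
$\sN(p_k,\ell_k)$ with $p_k=e+b_k$, where $b_k\in\cG_-$ and $\|b_k\|\le1$. Stop
at the first index $m$ with $\ell_1+\dots+\ell_m\ge1$, and decrease $\ell_m$ so
that the sum equals $1$. Let $(X_n,T_n,K_n)$ be the product of these $m$ nodes.
Then
\begin{equation}\label{Kn}
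 K_n\uphar(\cG_+\ominus\dC e)=0,\qquad \|K_ne\|^2=1,\qquad
 \|K_n\uphar\cG_-\|_2^2=\sum_k\ell_k\|b_k\|^2\le1 .
\end{equation}

Let $\lambda\in\dC_+\setminus\{in\}$ and $u\in\tau(\lambda)$, and use the
notation of \eqref{rec}. By \eqref{energy},
\[
 2\IM\lambda\sum_{k<m}|x_k|^2=[u,u]-[u_{m-1},u_{m-1}].
\]
With the original value of $\ell_m$, Lemma~\ref{step} gives
$2\IM\lambda\,|x_m|^2\le[u_{m-1},u_{m-1}]$. For every $\theta\in i[0,1/n]$ one
has $1\le|1-\lambda\theta|\le1+|\lambda|/n$. So decreasing $\ell_m$ multiplies
$|x_m|$ by at most $1+|\lambda|/n$. Therefore
\begin{equation}\label{divn}
 2\IM\lambda\,\|(I-\lambda T_n)^{-1}K_nu\|^2\le(1+|\lambda|/n)^2\,[u,u].
\end{equation}

The matrix $T_n$ is lower triangular. Its diagonal part $D$ has norm at most
$1/n$, and its entries below the diagonal are
$i\sqrt{\ell_k\ell_q}\,[p_q,p_k]$, of modulus at most $2\sqrt{\ell_k\ell_q}$.
In particular $\|T_n\|\le3$. For $|\lambda|\le n/2$ the strictly triangular
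matrix $N=(I-\lambda D)^{-1}(T_n-D)$ has entries bounded by
$4\sqrt{\ell_k\ell_q}$. Since $\sum\ell_k=1$, the entries of $N^r$ are bounded
by $4^r\sqrt{\ell_k\ell_q}/(r-1)!$. Hence $\|N^r\|\le4^r/(r-1)!$ and
\begin{equation}\label{resn}
 \|(I-\lambda T_n)^{-1}\|\le2+8|\lambda|\exp(4|\lambda|),\quad
 |\lambda|\le n/2 .
\end{equation}

\emph{Step 2. Passage to the limit.}
Fix a free ultrafilter on the integers $n\ge2$. Let $X$ be the Hilbert space
ultraproduct of the spaces $X_n$, and let $\wt\cG_\pm$ be the ultrapowers of
$\cG_\pm$. Identify $\cG_\pm$ with the constant sequences and write
\[
 \wt\cG_\pm=\cG_\pm\oplus\cF_\pm .
\]
The function $s$ acts termwise and defines a Schur function $\wt s$ from
$\wt\cG_+$ to $\wt\cG_-$. Both $\wt s(\lambda)$ and its adjoint map constant
sequences to constant sequences. Consequently
\begin{equation}\label{split}
 \wt s(\lambda)\uphar\cG_+=s(\lambda),\qquad
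 \wt s(\lambda)^*\cF_-\subset\cF_+ .
\end{equation}

The bounded sequences $T_n$ and $K_n$ define operators $T$ in $X$ and
$K:\wt\cG\to X$ with $T-T^*=iKjK^*$. By \eqref{resn}, $I-\lambda T$ is
invertible for all $\lambda$, so $T$ is quasinilpotent. By \eqref{Kn}, $K$
vanishes on $\wt\cG_+\ominus\dC e$ and $\|Ke\|=1$. A finite orthonormal system
$v_1,\dots,v_r$ in $\wt\cG_-$ is represented by asymptotically orthonormal
sequences, so \eqref{Kn} also gives $\sum\|Kv_q\|^2\le1$. Thus $(X,T,K)$ is an
$e$-node over $\wt\cG$ with balance $\delta\ge0$. By \eqref{divn} it divides
$\wt s$.

\emph{Step 3. Removal of the channels at infinity.}
Let $X''$ be the closed linear span of the vectors $T^rKv$, $r\ge0$,
$v\in\cF_-$, and let $X'=X\ominus X''$. Since $X''$ is invariant under $T$, the
node is the product of two $e$-nodes $(X',T',K')$ and $(X'',T'',K'')$. Their
balances satisfy $\delta'+\delta''=\delta$.

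The operator $K'$ vanishes on $\cF_+$, because $K$ does, and on $\cF_-$, by the
definition of $X''$. Hence $(X',T',K')$ is a node over $\cG$. By \eqref{rec},
$(I-\lambda T')^{-1}K'u$ is the projection of $(I-\lambda T)^{-1}Ku$ onto $X'$.
Together with \eqref{div} and \eqref{split} this shows that $(X',T',K')$
divides $s$. It remains to prove that
\begin{equation}\label{goal}
 \delta'\ge0\quad\text{and}\quad K'\ne0 .
\end{equation}

If $X''=\{0\}$, then \eqref{goal} holds by Step~2. Suppose $X''\ne\{0\}$. For
$v\in\cF_-$ and $\lambda\in\dC_-$ the vector $u=\wt s(\bar\lambda)^*v+v$
satisfies $Ku=Kv=K''v$, by \eqref{split}. Lemma~\ref{rem}, applied to $\wt s$,
therefore gives
\[
 2|\IM\lambda|\,\|(I-\lambda T'')^{-1}K''v\|^2\le\|v\|^2 .
\]
By Lemma~\ref{sign}, $\delta''<0$. Hence $\delta'=\delta-\delta''>0$, and
\eqref{goal} follows.

Finally, apply Proposition~\ref{LB} to $(X',T',K')$. The resulting Hamiltonian
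has positive length and divides $s$. Since $\int H=K'^*K'$, it is an
$e$-segment.
\end{proof}

\begin{corollary}\label{arb}
There are arbitrarily long $e$-segments which divide $s$.
\end{corollary}

\begin{proof}
Suppose that their lengths are bounded, and order them by extension. The union
of a chain is again an $e$-segment dividing $s$, because $Y(t,\lambda)$ and
$\int_0^t\tr(jH)$ are continuous in $t$. By Zorn's lemma there is a maximal
element. Theorem~\ref{local}, applied to its remainder, extends it by an
$e$-segment of positive length. Balances add under concatenation, so the result
is a longer $e$-segment dividing $s$. This is a contradiction.
\end{proof}

\section{The inverse problem for Schur functions}\label{secInv}

Let $\cG\ne\{0\}$ be separable and let $s$ be a Schur function with family
$\tau$. A \emph{$\lambda$-solution} is a solution of \eqref{sys}. By
\eqref{energy}, the number $[v(t),y(t)]$ does not depend on $t$ when $y$ is a
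$\lambda$-solution and $v$ is a $\bar\lambda$-solution.

\begin{lemma}\label{extend}
Let $H$ be a trace normed Hamiltonian on $[0,L]$ which divides $s$. Let
$\mu\in\cmr$, $0\ne u\in\tau(\mu)$, and $\varepsilon>0$. Then $H$ has an
extension to an interval $[0,L']$, $L'\ge L+1$, which divides $s$ and for which
every $\bar\mu$-solution $v$ on $[0,L']$ satisfies
\begin{equation}\label{small}
 |[v(0),u]|\le\varepsilon\,\big(\|v\|_H+\|v(0)\|\big).
\end{equation}
\end{lemma}

\begin{proof}
By Remark~\ref{sym} it may be assumed that $\mu\in\dC_+$. Let $s_1$ be the
remainder and $\tau_1$ its family. Write
\[
 Y(L,\mu)u=\rho\,(e+s_1(\mu)e),\qquad\rho>0,\quad e\in\cG_+,\quad\|e\|=1 .
\]
Extend $H$ by an $e$-segment $G$ of length at least $1$ which divides $s_1$.

Let $v$ be a $\bar\mu$-solution, and decompose
\[
 v(L)=w+v_1,\qquad w\in\cG_+,\quad
 v_1=s_1(\mu)^*v(L)_-+v(L)_-\in\tau_1(\bar\mu).
\]
Then $[v(0),u]=[v(L),Y(L,\mu)u]=\rho\,(w,e)$. Consider the $\bar\mu$-solutions
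for $G$ with initial values $v_1$ and $w$. By \eqref{divlow} the first has
$G$-norm at most $C\|v(0)\|$, where
$C=(2\IM\mu)^{-1/2}\|Y(L,\bar\mu)\|$ does not depend on $G$. Since $G$ vanishes
on $\cG_+\ominus\dC e$, the second has $G$-norm $|(w,e)|\,\|y\|_G$, where $y$ is
the $\bar\mu$-solution for $G$ with initial value $e$. Hence
\[
 |[v(0),u]|\,\|y\|_G\le\rho\,\big(\|v\|_H+C\|v(0)\|\big).
\]
By Corollary~\ref{arb} and Lemma~\ref{long}, $G$ can be chosen so that
$\|y\|_G$ is as large as desired.
\end{proof}

The next lemma allows one to pass from a dense set of spectral parameters to
all of them.

\begin{lemma}\label{shift}
Let $v$ be a $\lambda$-solution on $[0,L]$ and let $\mu\in\cmr$. Then there is
a $\mu$-solution $\wt v$ on $[0,L]$ such that
\[
 \|\wt v-v\|_H\le\frac{|\mu-\lambda|}{|\IM\mu|}\,\|v\|_H,\qquad
 \|\wt v(0)-v(0)\|^2\le\frac{2|\mu-\lambda|^2}{|\IM\mu|}\,\|v\|_H^2 .
\]
\end{lemma}

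\begin{proof}
By Remark~\ref{sym} assume that $\mu\in\dC_+$. Suppose that $\wt v$ is a
$\mu$-solution for which $d=\wt v-v$ satisfies $d(0)_+=0$ and $d(L)_-=0$.
Integrating
\[
 [d,d]'=-2\IM\mu\,(Hd,d)-2\IM\big((\mu-\lambda)(Hv,d)\big)
\]
over $[0,L]$ gives
\[
 \|d(L)\|^2+\|d(0)\|^2+2\IM\mu\,\|d\|_H^2\le2|\mu-\lambda|\,\|v\|_H\,\|d\|_H .
\]
Both estimates follow. The case $v=0$ shows that the block $Y_{--}(L,\mu)$ is
injective. This block is a compact perturbation of the identity, so it is
invertible, and a solution $\wt v$ with the required boundary values exists.
\end{proof}

\begin{theorem}\label{schur}
For every Schur function $s$ there is a trace normed Hamiltonian $H$ in $\cG$
on $[0,\infty)$ such that
\begin{equation}\label{tauS}
 \tau(\lambda)=\{\,y(0):\ y\text{ is a $\lambda$-solution},\
 \|y\|_H<\infty\,\},\quad\lambda\in\cmr .
\end{equation}
Moreover, $H$ can be chosen to extend any given trace normed Hamiltonian on a
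finite interval which divides $s$.
\end{theorem}

\begin{proof}
The pairs $(\lambda,u)$ with $\lambda\in\cmr$ and $0\ne u\in\tau(\lambda)$ form
a nonempty separable metric space. Choose a dense sequence $(\mu_n,u_n)$ in it,
in which every term is repeated infinitely often. Start with the given
Hamiltonian, or with the interval of length zero, and apply Lemma~\ref{extend}
successively with $\mu_n$, $u_n$, and $\varepsilon=1/n$. This defines $H$ on
$[0,\infty)$ and numbers $L_n\to\infty$, such that $H\uphar[0,L_n]$ divides $s$
and satisfies \eqref{small} with these data.

If $y$ is a $\lambda$-solution with $y(0)\in\tau(\lambda)$, then \eqref{div} or
\eqref{divlow} bounds its norm on $[0,L_n]$ independently of $n$. Hence
$\|y\|_H<\infty$.

Conversely, let $v$ be a $\bar\lambda$-solution with $\|v\|_H<\infty$, and let
$0\ne u\in\tau(\lambda)$. Pass to a subsequence along which
$(\mu_n,u_n)\to(\lambda,u)$. Lemma~\ref{shift} provides $\bar\mu_n$-solutions
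$v_n$ on $[0,L_n]$ such that $v_n(0)\to v(0)$ and the norms $\|v_n\|_H$ are
bounded. By \eqref{small}, $[v_n(0),u_n]\to0$, and therefore $[v(0),u]=0$. Thus
$v(0)$ lies in the $[\cdot,\cdot]$-orthogonal complement of $\tau(\lambda)$,
which is $\tau(\bar\lambda)$.
\end{proof}

In particular, the Weyl discs of the system shrink to the given function.

\begin{corollary}
Let $H$ be as in Theorem~\ref{schur}. For each $L$ let $s_L$ be any Schur
function divided by $H\uphar[0,L]$. Then $s_L(\lambda)\to s(\lambda)$ in the
weak operator topology as $L\to\infty$, for every $\lambda\in\dC_+$.
\end{corollary}

\begin{proof}
Let $h\in\cG_+$. By \eqref{div} the $\lambda$-solution with initial value
$h+s_L(\lambda)h$ has norm at most $(2\IM\lambda)^{-1/2}\|h\|$ on $[0,L]$. By
weak lower semicontinuity on each finite interval, every weak limit point
$h+h_-$ of these initial values gives a solution of finite norm on
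$[0,\infty)$. Hence $h_-=s(\lambda)h$ by \eqref{tauS}.
\end{proof}

\begin{example}\label{ex}
Let $g_1,g_2,\dots$ be an orthonormal basis of $\cG$ consisting of vectors from
$\cG_+$ and $\cG_-$. Split $[0,\infty)$ into measurable sets $E_k$ of infinite
measure, and let $H(t)$ be the orthogonal projection onto $g_k$ for $t\in E_k$.
The $k$-th coordinate of a $\lambda$-solution is a multiple of
$\exp(\pm i\lambda|E_k\cap[0,t]|)$, where $g_k\in\cG_\pm$. Hence every such
partition gives \eqref{tauS} with $s=0$. So the Hamiltonian in
Theorem~\ref{schur} is in general not unique.
\end{example}

\section{Boundary relations and generalized resolvents}\label{secBR}

\subsection{The boundary relation of a canonical system}

Let $\cG=\cH^2$ and $j=iJ$, and let $H$ be a trace normed Hamiltonian on
$[0,\infty)$. Define $\Gamma_H:(L^2_H)^2\to\cH^2$ by
\[
 \Gamma_H=\big\{\{\{H^{1/2}y,\varphi\},y(0)\}:\ \varphi\in L^2_H,\
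 Jy'=H^{1/2}\varphi,\ \|y\|_H<\infty\big\},
\]
where $y$ is locally absolutely continuous. The relations $\dom\Gamma_H$ and
$S_H=\ker\Gamma_H$ are the \emph{maximal} and the \emph{minimal relation} of the
system. If $Jy'=H^{1/2}\varphi$ and $Jv'=H^{1/2}\psi$, then
\begin{equation}\label{Lagr}
 \int_0^L\big((\varphi,H^{1/2}v)-(H^{1/2}y,\psi)\big)\,dt
 =(Jy(L),v(L))-(Jy(0),v(0)).
\end{equation}
Here $-(Jy(0),v(0))$ is the right-hand side of \eqref{Green}. The system is in
the \emph{limit point case} if $(Jy(L),v(L))\to0$ as $L\to\infty$ for all $y$
and $v$ occurring in $\Gamma_H$. Equivalently, $\cJ(\Gamma_H)$ is symmetric.
Denote the right-hand side of \eqref{tauH} by $\tau_H(\lambda)$.

\begin{theorem}\label{BR}
The following statements are equivalent:
\begin{enumerate}
\def\labelenumi{\rm(\roman{enumi})}
\item the system is in the limit point case;
\item $\Gamma_H$ is a boundary relation;
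\item $\tau_H$ is a Nevanlinna family.
\end{enumerate}
In this case $\tau_H$ is the Weyl family of $\Gamma_H$. Moreover, the
restriction $\Gamma_H^{\rm op}$ of $\Gamma_H$ to the space
$L^2_H\ominus\mul S_H$ is a minimal boundary relation with the same Weyl
family. In particular, the operator part of $S_H$ is simple.
\end{theorem}

\begin{proof}
Let $\Gamma_c$ be the part of $\Gamma_H$ in which $y$ has compact support. By
\eqref{Lagr}, $\cJ(\Gamma_H)\subset\cJ(\Gamma_c)^*$; in particular
$\cJ(\Gamma_c)$ is symmetric. Conversely, suppose that $\{\{g,\psi\},a\}$
satisfies Green's identity with all elements of $\Gamma_c$. Let $v$ solve
$Jv'=H^{1/2}\psi$ with $v(0)=a$. Every compactly supported $\varphi\in L^2_H$
occurs in $\Gamma_c$, with $y(t)=J\int_t^\infty H^{1/2}\varphi$. Comparison with
\eqref{Lagr} gives $(\varphi,g-H^{1/2}v)=0$ for all such $\varphi$. Hence
$g=H^{1/2}v$, and therefore
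\[
 \cJ(\Gamma_c)^*=\cJ(\Gamma_H).
\]

The adjoint of a symmetric relation is selfadjoint as soon as it is symmetric.
Thus (i) and (ii) are equivalent. If (ii) holds, then $\tau_H$ is by definition
the Weyl family of $\Gamma_H$, and (iii) follows.

Now assume (iii). An element of $\ker(\cJ(\Gamma_H)-\lambda)$,
$\lambda\in\cmr$, comes from a $\lambda$-solution $y$ with
$y(0)=\{h,-\lambda h\}\in\tau_H(\lambda)$. Since $\tau_H(\lambda)$ is
dissipative in $\dC_+$ and accumulative in $\dC_-$, this forces $h=0$ and
$y=0$. So $\cJ(\Gamma_c)$ is essentially selfadjoint, which proves (ii).

It remains to identify the minimal part. The subspace $\mul S_H$ lies in the
multivalued part of $\cJ(\Gamma_H)$ and therefore reduces it. Hence
$\Gamma_H^{\rm op}$ is a boundary relation with Weyl family $\tau_H$. Let
$\varphi\in L^2_H$ be orthogonal to $H^{1/2}v$ for all solutions $v$ of finite
norm with nonreal spectral parameter. It must be shown that
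$\varphi\in\mul S_H$.

For $\lambda\in\cmr$ write
$(\cJ(\Gamma_H)-\lambda)^{-1}(\varphi\oplus0)=H^{1/2}y_\lambda\oplus h$, so that
\[
 Jy_\lambda'=\lambda Hy_\lambda+H^{1/2}\varphi,\qquad
 y_\lambda(0)=\{h,-\lambda h\},\qquad
 \|y_\lambda\|_H\le\|\varphi\|/|\IM\lambda| .
\]
Green's identity with the $\bar\lambda$-solutions of finite norm gives
$y_\lambda(0)\in\tau_H(\bar\lambda)^*=\tau_H(\lambda)$. As above it follows that
$y_\lambda(0)=0$. Thus $y_\lambda$ solves an initial value problem, and for each
$L$ the function $\lambda\mapsto H^{1/2}y_\lambda\uphar[0,L]$ extends to an
entire function of exponential type. It is bounded for $|\IM\lambda|\ge1$, and
hence also in the strip $|\IM\lambda|\le1$ by the Phragm\'en--Lindel\"of
principle. So it is constant, and the above estimate shows that it vanishes.
Therefore $H^{1/2}y_\lambda=0$ and $\{0,\varphi\}\in S_H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
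If $\tau$ is a Nevanlinna family, then Theorem~\ref{schur} gives a trace normed
Hamiltonian with $\tau_H=\tau$, and Theorem~\ref{BR} shows that it is in the
limit point case. The converse is the implication (i)$\Rightarrow$(iii) of
Theorem~\ref{BR}.
\end{proof}

\subsection{A differential model for symmetric operators}

\begin{corollary}\label{model}
Let $S$ be a closed simple symmetric operator with arbitrary defect numbers in
a separable Hilbert space $\sH\ne\{0\}$. Then $S$ is unitarily equivalent to
the operator part of the minimal relation of a trace normed limit point
canonical system. More precisely, every boundary relation
$\Gamma:\sH^2\to\cH^2$ for $S^*$ with separable $\cH$ is unitarily equivalent
to $\Gamma_H^{\rm op}$ for some such Hamiltonian $H$ in $\cH^2$.
\end{corollary}

\begin{proof}
Since $S$ is simple, $\Gamma$ is minimal. Apply Theorem~\ref{main} to its Weyl
family, and use Theorem~\ref{BR} and the uniqueness statement of
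Subsection~\ref{ssBR}. A boundary relation for $S^*$ always exists: with
$\cH=\sH$ one may take
\begin{equation}\label{diag}
 \Gamma=\{\{\wh f,\wh g\}:\ \wh f,\wh g\in S^*,\ \wh f-\wh g\in S\}.
\end{equation}
Indeed, this relation has kernel $S$, and a pair satisfies Green's identity
with all of its elements precisely when it belongs to it.
\end{proof}

If $\Gamma$ is an ordinary boundary triplet or the relation \eqref{diag}, then
$\dom\Gamma=S^*$. In that case every extension $B$ with
$S\subset B\subset S^*$ is described in the model by a boundary condition
$y(0)\in\Theta$, where $\Theta=\Gamma(B)$. If the defect numbers of $S$ are
$(n,n)$ with $n<\infty$, the system can be taken of size $2n\times2n$.

\subsection{The Kre\u{\i}n--Naimark formula}

Let $A$ be a closed symmetric operator in a separable Hilbert space $\sH$, with
equal nonzero defect numbers and a boundary triplet
$\{\cH,\Gamma_0,\Gamma_1\}$. The coupling theorem of
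\cite[Theorems~6.3, 7.1, 7.2]{DHMS} states the following. If $\chi$ is a
minimal boundary relation with parameter space $\cH$ and Weyl family $\tau$,
then
\begin{equation}\label{coupl}
 \big\{\wh f\oplus\wh g:\ \wh f\in A^*,\
 \{\wh g,\{\Gamma_0\wh f,-\Gamma_1\wh f\}\}\in\chi\big\}
\end{equation}
is a minimal selfadjoint extension of $A$, and its compressed resolvent is
\eqref{KN}. Every generalized resolvent of $A$ has the form \eqref{KN}.

\begin{corollary}
For a trace normed limit point Hamiltonian $H$ in $\cH^2$, let $\wt A_H$ be the
relation in $\sH\oplus L^2_H$ consisting of all
$\wh f\oplus\{H^{1/2}y,\varphi\}$ with
\[
 \wh f\in A^*,\qquad Jy'=H^{1/2}\varphi,\qquad
 y(0)=\{\Gamma_0\wh f,-\Gamma_1\wh f\}.
\]
Then $\wt A_H$ is a selfadjoint extension of $A$, and the generalized
resolvents of $A$ are exactly the functions
$P_\sH(\wt A_H-\lambda)^{-1}\uphar\sH$. The parameter in \eqref{KN} is
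$\tau=\tau_H$.
\end{corollary}

\begin{proof}
By Theorem~\ref{BR}, $\wt A_H$ is the orthogonal sum of the coupling
\eqref{coupl} with $\chi=\Gamma_H^{\rm op}$ and the selfadjoint relation
$\{0\}\times\mul S_H$. The second summand does not affect the compressed
resolvent. By Theorem~\ref{main} every Nevanlinna family occurs as $\tau_H$.
\end{proof}

\end{document}
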